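\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Maxwell-Chern-Simons vortices for arbitrary couplings]{Concentration of periodic Maxwell-Chern-Simons vortices for an arbitrary ratio of the couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-dual Maxwell-Chern-Simons system on a flat torus depends on the Chern-Simons parameter $\lambda$ and the mass scale $\mu$. Ao, Kwon and Lee proved Brezis-Merle type alternatives for $1\ll\lambda\ll\mu$, and constructed concentrating solutions under stronger restrictions. We show that these results need no condition on $\lambda/\mu$, although the reduction to the Chern-Simons equation behind them fails unless $\lambda/\mu\to0$. We also identify the limit of the square of the neutral field in terms of the local masses, and prove that all regular blow up points carry the same mass. Every configuration of at least three vortices admits concentrating solutions for all large $\lambda$ and $\mu$. Concentration at a vortex point is obtained for every multiplicity, apart from finitely many values of the vortex number.
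\end{abstract}

\maketitle

\section{Introduction}

Vortices of the Abelian-Higgs (AH) model carry magnetic flux but no electric charge \cite{JT}. Charged self-dual vortices appear in the Chern-Simons (CS) model of \cite{HKP,JW}, where the Maxwell term is dropped. Lee, Lee and Min \cite{LLM} found that both terms can be kept, without loss of self-duality, if a neutral scalar field is added. Their Maxwell-Chern-Simons (MCS) model contains (AH) and (CS) as limiting cases.

Under 't Hooft boundary conditions, the self-dual (MCS) equations reduce to
\begin{equation}\label{mcs}
\left\{\begin{array}{l}
\Delta u=\lambda\mu e^u-\mu N+4\pi\sum_{i}m_i\delta_{p_i},\\[2pt]
\Delta N=\mu(\mu+\lambda e^u)N-\lambda\mu(\mu+\lambda)e^u
\end{array}\right.\quad\text{in }\Omega,
\end{equation}
where $\Omega$ is a flat torus, normalized by $|\Omega|=1$ (see \cite{RT,AKL}). Here $e^u$ is the density of the Higgs field and $N$ is twice the neutral field. The constant $\mu>0$ is the Chern-Simons mass scale, and $\lambda\mu/2>0$ is the square of the electric charge. The vortex points $p_i$ are distinct, with multiplicities $m_i\in\mathbb N$, and form a finite nonempty set $Z$. We put $m(p_i)=m_i$, $m(x)=0$ for $x\notin Z$, and
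\[
\M=\sum_im_i,\qquad u_0=-4\pi\sum_im_iG(\cdot-p_i),
\]
where $-\Delta G=\delta_0-1$ and $\int_\Omega G=0$. For a solution, $u-u_0$ and $N$ are smooth.

Chae and Kim \cite{ChK,ChK2} constructed topological solutions. Ricciardi and Tarantello \cite{RT} found a second periodic solution and studied the (AH) and (CS) limits; see also \cite{R,T2}. The behavior as $\lambda\to\infty$ was studied by Ao, Kwon and Lee \cite{AKL}, whose results are the closest to ours. For $1\ll\lambda\ll\mu$ they proved
\begin{equation}\label{connection}
\|e^u-N/\lambda\|_{L^\infty(\Omega)}\to0,
\end{equation}
and deduced Brezis-Merle type alternatives like those of Choe and Kim \cite{CK} for the (CS) equation. They also constructed solutions which concentrate at a nondegenerate critical point of $u_0$ if $\M>2$ and $\lambda^2\ln\lambda\ll\mu$, and at a simple vortex point if $\M>4$ and $(\lambda\ln\lambda)^5\ll\mu$. All three results treat \eqref{mcs} as a perturbation of the (CS) equation.

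Our first goal is to obtain the alternatives with no condition on $\lambda/\mu$. Let $\K_\mu=(1-\mu^{-2}\Delta)^{-1}$, with $\K_\infty f=f$ and $\K_0f=\int_\Omega f$, and set
\[
g_m(\alpha)=\frac{\alpha\,(\alpha-8\pi(1+m))}{4\pi}.
\]

\begin{theorem}\label{thmA}
Let $(u,N)$ be a sequence of solutions of \eqref{mcs} with $\lambda\to\infty$ and $\lambda\mu\to\infty$. Along a subsequence, $\mu\to\mu_0\in[0,\infty]$ and one of the following holds.

(i) $u\to0$ and $N/\lambda\to1$ uniformly on compact subsets of $\Omega\setminus Z$.

(ii) $u+2\ln\lambda-u_0\to\hat w$ in $C^1(\Omega)$, where $\Delta\hat w+\K_{\mu_0}(e^{\hat w+u_0})=4\pi\M$.

(iii) $\mu_0=\infty$, and there is a nonempty finite set $S=\{q_1,\dots,q_k\}$ such that $\sup_U(u+2\ln\lambda)\to\infty$ for every open $U$ meeting $S$, while $u+2\ln\lambda-u_0\to-\infty$ and $N\to0$ uniformly on compact subsets of $\Omega\setminus S$. In the sense of measures,
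\[
\lambda^2e^u\Big(1-\frac N\lambda\Big)\to\sum_j\alpha_j\delta_{q_j},\qquad
N^2\to\sum_jg_{m(q_j)}(\alpha_j)\delta_{q_j},\qquad \alpha_j\ge8\pi(1+m(q_j)).
\]
All points $q_j\notin Z$ have the same mass $\alpha_j$, and satisfy $\nabla u_0(q_j)+\sum_{i\ne j}\alpha_i\nabla G(q_j-q_i)=0$.
\end{theorem}

The two regimes left out, $\lambda$ bounded and $\lambda\mu$ bounded, are those of the (CS) and (AH) limits in \cite{RT,R}. The next theorem gives the sharp form of \eqref{connection}. It shows that a sequence of type (i) satisfies \eqref{connection} if and only if $\lambda/\mu\to0$, so Theorem \ref{thmA} cannot be reached through \eqref{connection}.

\begin{theorem}\label{thmB}
There are $C,c>0$, depending only on $\Omega$ and the vortices, such that for all $\lambda,\mu>0$ every solution of \eqref{mcs} satisfies
\[
0<\frac N\lambda-e^u\le\frac{C\lambda}{\lambda+\mu}\quad\text{in }\Omega.
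\]
If $\max e^u\ge\frac12$, then also $\max(N/\lambda-e^u)\ge c\lambda/(\lambda+\mu)$.
\end{theorem}

Our second goal is to show that case (iii) occurs in the whole range $\lambda,\mu\to\infty$.

\begin{definition}\label{defconc}
We say that \eqref{mcs} has a concentrating family at $a\in\Omega$ if there are $\Lambda,C>0$ and, for all $\lambda,\mu\ge\Lambda$, solutions $(u_{\lambda,\mu},N_{\lambda,\mu})$ such that

(i) $\lambda^2e^{u_{\lambda,\mu}}(1-N_{\lambda,\mu}/\lambda)\to4\pi\M\delta_a$ in the sense of measures as $\min\{\lambda,\mu\}\to\infty$;

(ii) $\big|\max_\Omega u_{\lambda,\mu}-2\ln\frac{\mu}{\lambda+\mu}\big|\le C$;

(iii) $N_{\lambda,\mu}\to0$ uniformly on compact subsets of $\Omega\setminus\{a\}$ as $\min\{\lambda,\mu\}\to\infty$.
\end{definition}

The critical points of $u_0$ are always isolated (Lemma \ref{isolated}), so each has an index, the local degree of $\nabla u_0$.

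\begin{theorem}\label{thmC}
Let $\M>2$, and let $a\notin Z$ be a critical point of $u_0$ of nonzero index. Then \eqref{mcs} has a concentrating family at $a$.
\end{theorem}

\begin{remark}
Nondegenerate critical points have index $\pm1$, and every local maximum has index $1$. Since $u_0$ attains its maximum, Theorem \ref{thmC} applies to every configuration with $\M\ge3$.
\end{remark}

\begin{theorem}\label{thmD}
Let $a$ be a vortex point of multiplicity $m$. Assume that $\M>2m+2$ and
\begin{equation}\label{nonres}
\M\ne\frac{2mk}{k-1}\qquad\text{for all integers }2\le k\le m.
\end{equation}
Then \eqref{mcs} has a concentrating family at $a$.
\end{theorem}

\begin{remark}
Condition \eqref{nonres} is empty for $m=1$, and holds whenever $\M>4m$. By Theorem \ref{thmA}, a concentrating family at $a$ requires $\M\ge2m(a)+2$, and $\nabla u_0(a)=0$ if $a\notin Z$. We do not treat the borderline case $\M=2m(a)+2$, nor the values excluded by \eqref{nonres}. These values also appear in the planar (CS) problem \cite{CKL}. Lee and Zhang \cite{LZ} showed that clusters of $k$ bubbles can form at them in the (CS) equation.
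\end{remark}

The proof of Theorem \ref{thmA} keeps the system coupled. A level set inequality bounds $\lambda^2\int e^u$ outside case (i), and a Pohozaev identity then controls the concentration at every scale larger than $\lambda^{-1}+\mu^{-1}$. We write that identity in the symmetrized form known from vortex dynamics and chemotaxis \cite{Sch,SS}. Equality of masses is obtained by comparing heights, as for the (CS) equation (see \cite{LZ}).

The constructions in \cite{AKL} follow Lin and Yan \cite{LY} and need a nondegenerate entire solution. We use a fixed point index instead, which needs no information on entire solutions. We deform \eqref{mcs} first to $\lambda=\infty$, where it becomes a system of the nonrelativistic type introduced in \cite{DT}, and then to a finite dimensional problem. Degree arguments for the (CS) equation are found in \cite{C,CKL}.

Section 2 collects some preliminaries. Theorems \ref{thmA} and \ref{thmB} are proved in Section 3, and Theorems \ref{thmC} and \ref{thmD} in Sections 4 and 5.

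\section{Preliminaries}

We write $A=4\pi\M$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and we omit the indices of sequences. The distance on $\Omega$ is $|x-y|$, and small discs $B_r(x)$ carry Euclidean or complex coordinates. The function $G$ is even and bounded below, and $\nabla G(z)=-z/(2\pi|z|^2)+O(|z|)$ near $0$. H\"older's inequality gives
\begin{equation}\label{grad}
\|\nabla G*f\|_\infty\le C\big(r^{1/2}\|f\|_4+r^{-1}\|f\|_1\big),\qquad0<r\le1.
\end{equation}
The kernel $R_\mu>0$ of $(-\Delta+\mu^2)^{-1}$ is the periodization of the planar Bessel kernel. Hence, for $\mu\ge1$,
\begin{equation}\label{bessel}
\mu^2R_\mu(z)\le C|z|^{-2},\qquad|\nabla R_\mu(z)|\le C|z|^{-1},\qquad\|\nabla R_\mu\|_1\le C\mu^{-1}.
\end{equation}
The operator $\K_\mu=\mu^2R_\mu*$ is a contraction on every $L^p$. The Hausdorff-Young inequality, applied to its kernel, gives for all $\mu>0$
\begin{equation}\label{HY}
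\|\K_\mu f\|_4\le C(1+\mu)^{3/2}\|f\|_1.
\end{equation}
Since $e^{u_0}$ is smooth and comparable to $|x-p_i|^{2m_i}$ near $p_i$, we also have
\begin{equation}\label{weight}
e^{u_0(x)}\big(1+r^2|\nabla u_0(x)|^2\big)\le Cr^{-2}\int_{B_r(x)}e^{u_0},\qquad0<r\le1.
\end{equation}

\begin{lemma}[{\cite[Theorem 1]{BM}}]\label{BM}
Let $f\ge0$ and $p\int f\le\sigma<4\pi$, where $p>0$. If $-\Delta W=f$ in a disc $B_r$ and $W=0$ on $\partial B_r$, then $\int_{B_r}e^{pW}\le C_\sigma r^2$. Likewise, on the torus, $\int_\Omega e^{pG*f}\le C_\sigma$.
\end{lemma}

Both statements follow from Jensen's inequality for the measure $f\,dx/\int f$.

\begin{lemma}[{\cite[Lemma 2.1]{RT}}]\label{RT}
Every solution of \eqref{mcs} satisfies $u<0$ and $0<N<\lambda$.
\end{lemma}

The next proof uses the complex form of the critical point equation, as in \cite{BE}.

\begin{lemma}\label{isolated}
The function $u_0$ has finitely many critical points in $\Omega\setminus Z$.
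\end{lemma}

\begin{proof}
Lift $u_0$ to $\mathbb C$. As $\Delta u_0=-A$ away from the vortices, $f(z)=\frac4A\partial_zu_0+\bar z$ is meromorphic, with a pole at each lifted vortex. Put $f^*(z)=\overline{f(\bar z)}$. At a critical point $f(z)=\bar z$, and so $f^*(f(z))=z$. Critical points cannot accumulate at a vortex. If they accumulated elsewhere, then $f^*\circ f$ would be the identity off the poles of $f$, and $f$ would be injective there. This is impossible, because $f$ takes all large values near each of its poles.
\end{proof}

\section{Asymptotic behavior of solutions}

For a solution of \eqref{mcs} we set
\begin{gather*}
n=N/\lambda,\qquad h=N/\mu,\qquad w=u+2\ln\lambda,\qquad\tau=\mu/\lambda,\\
F=\lambda\mu(n-e^u),\qquad\rho=\lambda^2e^u(1-n).
\end{gather*}
Then $-\Delta(u-u_0)=F-A$ and $-\Delta h=\rho-F$, so $\int F=\int\rho=A$. Also $\rho\ge0$ by Lemma \ref{RT}.

\medskip\noindent\textbf{Proof of Theorem \ref{thmB}.}
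The function $f=n-e^u$ satisfies
\begin{equation}\label{feq}
-\Delta f+(\mu^2+\lambda\mu e^u)f=\lambda\mu e^u(1-n)+e^u|\nabla u|^2\quad\text{in }\Omega.
\end{equation}
The maximum principle gives $f>0$ (compare \cite{ChK}). Thus $0<F<\lambda\mu$, and in particular $r=(\lambda\mu)^{-1/2}<1$. Since $\|F\|_4\le Cr^{-3/2}$, \eqref{grad} gives $|\nabla(u-u_0)|\le C/r$. So $u-u_0$ has bounded oscillation on discs of radius $r$, and \eqref{weight} yields $r^2e^u|\nabla u_0|^2\le Cr^{-2}\int_{B_r(x)}e^u\le C$ at every $x$. Therefore
\begin{equation}\label{gradu}
e^u|\nabla u|^2\le C\lambda\mu.
\end{equation}
Evaluating \eqref{feq} at a maximum point of $f$, we get $f\le C\lambda/\mu$. Together with $f<1$, this is the upper bound.

If $\max e^u\ge\frac12$, choose $x_0$ with $e^{u(x_0)}=\frac12$. By \eqref{gradu}, $e^u(1-e^u)\ge\frac18$ in $B_{cr}(x_0)$. Put $\theta^2=\mu^2+2\lambda\mu$. Then \eqref{feq} gives $(-\Delta+\theta^2)f\ge\lambda\mu e^u(1-e^u)$. As $\theta r\ge1$, we conclude that $f(x_0)\ge\frac{\lambda\mu}8\int_{B_{cr}(0)}R_\theta\ge c\lambda\mu/\theta^2$.\qed

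\medskip
The following gap separates the topological solutions from the others, for all values of the parameters.

\begin{lemma}\label{gap}
There is $C_0\ge A$, independent of $\lambda,\mu>0$, such that every solution of \eqref{mcs} with $\int n\le\frac18$ satisfies $\int e^w\le C_0$.
\end{lemma}

\begin{proof}
Let $U$ be $u$ or $h$, and let $a<b$ with $|\{U>a\}|\le\frac12$. Testing the equation for $U$ with $\xi=\min\{(U-a)_+,b-a\}$, and using $F,\rho\ge0$, we get $\int|\nabla\xi|^2\le A(b-a)$. (If $U=u$, then $\xi$ vanishes near $Z$.) Since $\xi$ vanishes on half of $\Omega$, we have $\|\xi\|_2\le C\|\nabla\xi\|_1$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{level}
|\{U\ge b\}|\le\frac C{b-a}\,|\{a<U<b\}|.
\end{equation}
Note that $|\{e^u>\frac14\}|\le|\{n>\frac14\}|\le\frac12$. From $0\le e^u<n<1$ and $\int F=\int\rho=A$ we also obtain
\[
\int e^u(1-e^u)\le\frac A{\lambda^2}+\frac A{\lambda\mu},\qquad\int n(1-n)\le\frac A{\lambda^2}+\frac A{\lambda\mu}.
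\]
If $\mu\ge\lambda$, apply \eqref{level} to $u$ with $e^a=\frac14$ and $e^b=\frac12$. This gives $|\{e^u\ge\frac12\}|\le C\lambda^{-2}$, hence $\int e^u\le2\int e^u(1-e^u)+|\{e^u\ge\frac12\}|\le C\lambda^{-2}$.

If $\mu<\lambda$, apply \eqref{level} to $h=n/\tau$ with $a=1/(4\tau)$ and $b=1/(2\tau)$. This gives $|\{n\ge\frac12\}|\le C\tau/(\lambda\mu)=C\lambda^{-2}$, hence $\int e^u\le2\int e^u(1-n)+|\{n\ge\frac12\}|\le C\lambda^{-2}$.
\end{proof}

For use in Sections 4 and 5, we allow $\tau=0$ and an extra smooth weight $e^\varphi$. Consider smooth $v,h$, and $w=u_0+\varphi+v$, such that
\begin{equation}\label{sys}
-\Delta v=F-A,\qquad-\Delta h=\rho-F,\qquad F=\mu^2h-\tau e^w,\qquad\rho=e^w(1-\tau h).
\end{equation}
For $\varphi=0$ and $\tau=\mu/\lambda$ this is \eqref{mcs}. We keep the notation $N=\mu h$, and put $\ell=(1+\tau)/\mu$, which equals $\lambda^{-1}+\mu^{-1}$ in that case.

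\begin{definition}
A sequence of solutions of \eqref{sys} is admissible if $\mu>0$, $\tau\ge0$, $\ell\to0$, $F\ge0$, $\rho\ge0$, and both $\int e^w$ and $\|\varphi\|_{C^3}$ are bounded.
\end{definition}

Until the end of the proof of Proposition \ref{structure} we consider an admissible sequence, and constants may depend on it. We have $h\ge0$, $\rho\le e^w$ and $h=R_\mu*(\rho+\tau e^w)$. Hence
\begin{equation}\label{Nbound}
0\le N\le\ell\,\K_\mu e^w,\qquad\int h\le C\ell/\mu\le C\ell^2.
\end{equation}
Moreover, for some constants $c_*$,
\begin{equation}\label{W}
W:=w+h=u_0+\varphi+G*\rho+c_*.
\end{equation}

\begin{lemma}\label{apriori}
(a) We have $h\le C$, $e^w\le C\ell^{-2}$ and $\int N^2\le C\ell^2\max e^w\le C$.

(b) If $B_{2r}(x)$ is an embedded disc and $\int_{B_{2r}(x)}\rho\le2\pi$, then $e^w\le Cr^{-2}$ in $B_r(x)$ and $N\le C\ell r^{-2}$ in $B_{r/2}(x)$.
\end{lemma}

\begin{proof}
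(a) If $\tau\ge1$, then $\rho\ge0$ gives $h\le1/\tau$, and $F\ge0$ gives $e^w\le\mu^2/\tau^2\le4\ell^{-2}$.

If $\tau<1$, then $0\le F\le2\K_\mu e^w$, so $\|F\|_4\le C\mu^{3/2}$ by \eqref{HY}. Now \eqref{grad} gives $|\nabla v|\le C\mu$, and \eqref{weight} with $r=1/\mu$ gives $e^w\le C\mu^2\int e^w\le C\ell^{-2}$. Hence $h\le2\mu^{-2}\max e^w\le C$.

In both cases $\int N^2\le\ell^2\int e^{2w}$ by \eqref{Nbound}.

(b) Write $W=W_1+W_2$ in $B_{2r}(x)$, where $-\Delta W_1=\rho$ and $W_1=0$ on the boundary. Then $W_1\ge0$ and $\Delta W_2=\Delta\varphi+4\pi\sum m_i\delta_{p_i}\ge-C$. By (a), $\int e^W\le C$. The mean value inequality and Jensen's inequality thus give $e^{W_2}\le Cr^{-2}$ in $B_{3r/2}(x)$. Lemma \ref{BM} with $p=\frac32$ and the bound $\rho\le e^W$ give $\|\rho\|_{L^{3/2}(B_{3r/2}(x))}\le Cr^{-2/3}$. Green's formula now shows that $W_1\le C$ in $B_r(x)$, which proves the bound for $e^w$. The bound for $N$ follows from \eqref{Nbound} and \eqref{bessel}.
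\end{proof}

Passing to a subsequence, we may assume that $\rho\rightharpoonup\nu$ and $N^2\rightharpoonup\omega$ as measures, and that $\varphi\to\varphi_0$ in $C^2$. Since $\rho-F=-\Delta h$ and $\int h\to0$, also $F\rightharpoonup\nu$. Let $S=\{q_j\}$ be the finite set of points with $\alpha_j:=\nu(\{q_j\})\ge2\pi$. By Lemma \ref{apriori}(b),
\begin{equation}\label{offS}
e^w\le C\quad\text{and}\quad N\le C\ell\qquad\text{locally in }\Omega\setminus S.
\end{equation}
So $\nu$ has no other atoms, and $\omega$ is carried by $S$.

For a smooth vector field $X$ on $\Omega$, define the bounded kernel
\[
k_X(x,y)=\tfrac12\big(X(x)-X(y)\big)\cdot\nabla G(x-y).
\]
Call $X$ \emph{adapted} if near each $q\in S\cup Z$ it has the form $a_q(z-q)+b_q$ with $a_q,b_q\in\mathbb C$, and $b_q=0$ for $q\in Z$. Then $X\cdot\nabla u_0$ extends continuously to $\Omega$, and $k_X$ extends continuously to $(q,q)$ with the value $-\operatorname{Re}a_q/(4\pi)$.

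\begin{lemma}\label{poho}
(a) For every adapted $X$,
\begin{equation}\label{P}
\int\dv X\,d\big(\nu+\tfrac12\omega\big)+\int X\cdot\nabla(u_0+\varphi_0)\,d\nu+\iint k_X\,d\nu\,d\nu=0.
\end{equation}
Moreover $\omega=\sum_jg_{m(q_j)}(\alpha_j)\delta_{q_j}$, and so $\alpha_j\ge8\pi(1+m(q_j))$.

(b) Let $x_*\to q\notin Z$, $r\to0$ and $\ell/r\to0$. Let $\nu',\omega'$ be vague limits on $\R^2$ of the images of $\rho\,dx$ and $N^2dx$ under $y=(x-x_*)/r$. Then $\nu'$ has finitely many atoms $y_j$, and $\omega'=\sum_jg_0(\nu'(\{y_j\}))\delta_{y_j}$.
\end{lemma}

\begin{proof}
(a) Since $\nabla\rho=\rho\nabla w-\tau e^w\nabla h$ and $\tau e^w=\mu^2h-F$, we have
\[
\nabla\big(\rho+\tfrac12N^2\big)=\rho\nabla W-(\rho-F)\nabla h.
\]
Multiply by $X$ and integrate, using \eqref{W} and $\nabla h=\nabla G*(\rho-F)$. As $\nabla G$ is odd, we find
\begin{equation}\label{P0}
\int\big(\rho+\tfrac12N^2\big)\dv X+\int\rho\,X\cdot\nabla(u_0+\varphi)+Q(\rho)-Q(\rho-F)=0,
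\end{equation}
where $Q(f)=\iint k_X(x,y)f(x)f(y)$. The products $\rho\otimes\rho$, $\rho\otimes F$ and $F\otimes F$ are nonnegative and converge to $\nu\otimes\nu$. The discontinuities of $k_X$ lie in $\{(x,x):x\notin S\}$, which is a null set for $\nu\otimes\nu$. Hence $Q(\rho)\to\iint k_X\,d\nu\,d\nu$ and $Q(\rho-F)\to0$. This proves \eqref{P}.

Take $X=\eta((x-q_j)/\theta)(x-q_j)$, where $\eta$ is a cutoff equal to $1$ near $0$, and let $\theta\to0$. The integrands in \eqref{P} stay bounded, and they tend to zero away from $q_j$ and $(q_j,q_j)$. We obtain
\[
2\alpha_j+\omega(\{q_j\})+2m(q_j)\alpha_j-\frac{\alpha_j^2}{4\pi}=0.
\]

(b) Apply Lemma \ref{apriori}(b) on discs of radius comparable to $r$. Away from the finitely many atoms of $\nu'$ of mass at least $2\pi$, it shows that $r^2\rho$ is locally bounded and $r^2N^2=O(\ell^2/r^2)\to0$ in the variable $y$. So $\nu'$ has no other atoms, and $\omega'$ is carried by these. The image of $F\,dx$ also tends to $\nu'$, because $\int h=o(r^2)$ by \eqref{Nbound}.

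Now use \eqref{P0} with $X=rY((x-x_*)/r)$, where $Y=\eta((y-y_j)/\theta)(y-y_j)$ and $\theta$ is small. The second integral and the regular part of $G$ contribute $O(r)$. For large $R$, pairs with one point outside $B_{Rr}(x_*)$ contribute $O(1/R)$ to $Q$. Passing to the limit as in (a), we get
\[
\int\dv Y\,d\big(\nu'+\tfrac12\omega'\big)=\frac1{4\pi}\iint\frac{(Y(y)-Y(y'))\cdot(y-y')}{|y-y'|^2}\,d\nu'd\nu',
\]
where the quotient equals $1$ at $(y_j,y_j)$. Let $\theta\to0$.
\end{proof}

\begin{proposition}\label{structure}
If $S=\emptyset$, then along a subsequence $v\to\hat v$ in $C^1(\Omega)$, where $\Delta\hat v+e^{u_0+\varphi_0+\hat v}=A$.

If $S\ne\emptyset$, then $w-u_0\to-\infty$ locally uniformly in $\Omega\setminus S$, and $\nu=\sum_j\alpha_j\delta_{q_j}$. All points $q_j\notin Z$ have the same mass, and satisfy
\begin{equation}\label{force}
\nabla(u_0+\varphi_0)(q_j)+\sum_{i\ne j}\alpha_i\nabla G(q_j-q_i)=0.
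\end{equation}
\end{proposition}

\begin{proof}
Since $\int e^W\le C$, Jensen's inequality gives $c_*\le C$.

\smallskip\noindent\textbf{Step 1.} Let $S=\emptyset$. Then $e^w\le C$ by \eqref{offS}. From $h=R_\mu*(\rho+\tau e^w)$ and \eqref{bessel} we get $(1+\tau)h\le C\ell^2$ and $|\nabla h|\le C\ell$. The functions $G*\rho$ are precompact in $C^1$, and $A\le\int e^W$ bounds $c_*$ from below. The first assertion follows from \eqref{W}.

\smallskip\noindent\textbf{Step 2.} Let $S\ne\emptyset$. If $c_*$ were bounded along a subsequence, Fatou's lemma would give $e^{u_0+G*\nu}\in L^1$. But near $q_j$ this function is at least $c|x-q_j|^{2m(q_j)-\alpha_j/(2\pi)}$, and the exponent is at most $-4$. Hence $c_*\to-\infty$. By \eqref{offS}, $G*\rho$ is locally bounded off $S$. So $w-u_0\le W-u_0\to-\infty$ there, and $\nu$ is carried by $S$. We obtain \eqref{force} from \eqref{P}, with $X$ constant near $q_j$ and supported in a small disc.

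\smallskip\noindent\textbf{Step 3.} Suppose that $q_1,q_2\in S\setminus Z$ and $\alpha_1>\alpha_2$. We derive two incompatible bounds for $c_*$. Fix $\delta>0$ so that the discs $B_{4\delta}(q_1)$ and $B_{4\delta}(q_2)$ are embedded and contain no further point of $S\cup Z$.

Let $\sigma=\int_{B_{2\delta}(q_2)}\rho$, so that $\sigma\to\alpha_2\ge8\pi$. As $\rho\le C\ell^{-2}$, we have $\int\ln(1+\ell/|x-y|)\rho(y)\,dy\le C$. Thus, for $x\in B_\delta(q_2)$,
\[
G*\rho(x)\le C+\frac1{2\pi}\int_{B_{2\delta}(q_2)}\ln\frac1{|x-y|+\ell}\,\rho(y)\,dy.
\]
Jensen's inequality gives $1\le\int_{B_\delta(q_2)}e^W\le Ce^{c_*}\ell^{2-\sigma/(2\pi)}$, that is,
\begin{equation}\label{lower}
c_*\ge\Big(2-\frac{\alpha_2}{2\pi}+o(1)\Big)\ln\frac1\ell.
\end{equation}

Next fix $\beta$ with $\max\{\alpha_2,\alpha_1-2\pi\}<\beta<\alpha_1$. Let $r$ be the least radius for which some disc $B_r(x_*)$ with $|x_*-q_1|\le\delta$ has $\int_{B_r(x_*)}\rho=\beta$. Then $r\to0$ and $x_*\to q_1$. We claim that $r\le C\ell$.

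Otherwise $\ell/r\to0$ along a subsequence. If $2r\le|x-x_*|\le\delta$, the disc $B_{|x-x_*|/2}(x)$ misses $B_r(x_*)$, so its mass is at most $\alpha_1-\beta+o(1)<2\pi$. Lemma \ref{apriori}(b) gives $N(x)\le C\ell|x-x_*|^{-2}$, and hence
\[
\int_{2r\le|x-x_*|\le\delta}N^2\le C\ell^2/r^2\to0.
\]
In the notation of Lemma \ref{poho}(b), this means $\omega'(\R^2)=\omega(\{q_1\})=g_0(\alpha_1)>0$. The masses $\alpha_j'$ of the atoms $y_j$ of $\nu'$ therefore satisfy
\[
\sum_jg_0(\alpha_j')=g_0(\alpha_1),\qquad\sum_j\alpha_j'\le\alpha_1.
\]
Since $g_0(\alpha)/\alpha$ is strictly increasing, some $\alpha_j'$ equals $\alpha_1$. Then $B_{r/2}(x_*+ry_j)$ eventually has mass greater than $\beta$, against the minimality of $r$. This proves the claim.

It follows that $G*\rho(x_*)\ge\frac\beta{2\pi}\ln\frac1\ell-C$, while $W(x_*)\le2\ln\frac1\ell+C$ by Lemma \ref{apriori}(a). So $c_*\le(2-\frac\beta{2\pi})\ln\frac1\ell+C$. As $\beta>\alpha_2$, this contradicts \eqref{lower}.
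\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{thmA}.}
Up to a subsequence, $\mu\to\mu_0$ and one of three cases occurs.

\smallskip\noindent\textbf{Case 1.} $\int n>\frac18$. Then $\int e^u=\int n-A/(\lambda\mu)$ is bounded away from zero, while $\int e^u(1-e^u)\to0$ as in the proof of Lemma \ref{gap}. The functions $u-\int u=u_0+G*F$ are precompact in $L^1$, and $u<0$. If $\int u\to-\infty$ along a subsequence, dominated convergence would give $\int e^u\to0$ along a further one. So a subsequence of $u$ converges in $L^1$ and almost everywhere to a finite limit $u_\infty$. It satisfies $e^{u_\infty}(1-e^{u_\infty})=0$, hence $u_\infty=0$. Since $F>0$, the positive function $-u$ is subharmonic in $\Omega\setminus Z$, so it tends to zero locally uniformly there. With $e^u<n<1$ we obtain (i).

\smallskip\noindent\textbf{Case 2.} $\int n\le\frac18$ and $\mu_0<\infty$. Then $\tau\to0$, and $\int e^w\le C_0$ by Lemma \ref{gap}. Since $0<F\le\mu^2h=\K_\mu(\rho+\tau e^w)$, \eqref{HY} bounds $F$ in $L^4$. Together with $A\le\int e^w\le C_0$, this bounds $w-u_0$ in $W^{2,4}$. So a subsequence converges in $C^1$ to some $\hat w$. Then $n=\mu^2h/(\lambda\mu)\to0$ uniformly, and $F=\K_\mu(e^w(1+\tau-n))-\tau e^w\to\K_{\mu_0}(e^{\hat w+u_0})$ in $L^2$. This is (ii).

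\smallskip\noindent\textbf{Case 3.} $\int n\le\frac18$ and $\mu_0=\infty$. By Lemma \ref{gap} the sequence is admissible, with $\varphi=0$. If $S=\emptyset$, Proposition \ref{structure} gives (ii). Otherwise Proposition \ref{structure}, Lemma \ref{poho}(a), \eqref{offS} and the inequality $\rho\le e^w$ give (iii).\qed

\section{Proof of Theorem \ref{thmC}}

The first two subsections serve for both existence theorems. We speak of the \emph{regular case} (Theorem \ref{thmC}, where we put $m=0$) and the \emph{vortex case} (Theorem \ref{thmD}). In both,
\[
g_m(A)=A(\M-2m-2)\ge A.
\]
We shall choose a small $\e$, then a large $T$, and finally $\Lambda$. The constants $C$, $c$ and those in $O(\cdot)$ below are independent of these choices.

\subsection{The fixed point problem and its deformation}
Fix $d>0$ so that $B_{4d}(a)$ is embedded and contains no vortex and no critical point of $u_0$ other than $a$. Let $D=B_d(a)$. Fix $\zeta\in C^\infty(\Omega)$ with $\zeta(z)=|z|^2/2$ for $|z|\le2d$ and $\zeta>0$ elsewhere. Fix also a radial cutoff $0\le\chi\le1$, equal to $1$ in $B_d(0)$ and supported in $B_{2d}(0)$.

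Our unknown is $E=e^w$, in the cone $\mathcal C=\{E\in C(\Omega):E\ge0\}$. Put
\[
V(E,y)=\int\zeta(x-y)E(x)\,dx.
\]
In the vortex case, let $q(E)=a$ for all $E$. In the regular case we define $q(E)$ on the open set $\{\int E>1,\ \min_yV(E,y)<2\e^2\}$, as the minimum point of $V(E,\cdot)$. Any two points with $V(E,y)<2\e^2$ are within $C\e$ of each other, and $D_y^2V=(\int E)I+O(\e^2)$ within $C\e$ of such a point. So for small $\e$ the minimum point is unique and continuous in $E$, and
\begin{equation}\label{center}
\int\nabla\zeta(x-q(E))E(x)\,dx=0\qquad\text{(regular case)}.
\end{equation}
We work in the relatively open set
\[
\cO=\Big\{E\in\mathcal C:\ 2<\int E<C_0+1,\quad V(E,q(E))<\e^2,\quad q(E)\in D\Big\}.
\]

For $E\in\mathcal C$, $\mu\ge1$ and $\tau\ge0$, let $h\ge0$ solve $(-\Delta+\mu^2+\tau E)h=(1+\tau)E$, and let $F=\mu^2h-\tau E$. For parameters $s,t,b\ge0$ define
\[
\Phi(E)=\Big(A+\tau\int Eh\Big)\frac{e^{u_0+\varphi+sG*F}}{\int e^{u_0+\varphi+sG*F}},\qquad\varphi=b\,\psi[E]-t\,\zeta(\cdot-q(E)).
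\]
Here $\psi=0$ in the regular case. In the vortex case $\psi$ is defined in Section 5. For now we only need that $E\mapsto\psi[E]$ is a bounded linear map into $C^3(\Omega)$ with smooth values, and that
\begin{equation}\label{psi}
|\psi[E]|+|x-a|\,|\nabla\psi[E]|\le C\qquad\text{for }E\in\overline\cO.
\end{equation}
The map $\Phi:\overline\cO\to\mathcal C$ is completely continuous, jointly with the parameters. Keeping $\mu$ fixed, we start from $(\tau,s,t,b)=(\mu/\lambda,1,0,0)$ and follow four legs:
\begin{itemize}
\item[(L1)] $\tau$ decreases to $0$;
\item[(L2)] $b$ increases to $\sqrt\e$;
\item[(L3)] $t$ increases to $T$;
\item[(L4)] $s$ decreases to $0$, with $b=s\sqrt\e$.
\end{itemize}

If $s=1$, a fixed point $E=e^w$ satisfies $\int E(1-\tau h)=A$, so it gives a smooth solution of \eqref{sys}. For $\tau>0$ this is a solution of \eqref{mcs} with $\lambda'=\mu/\tau\ge\lambda$ in place of $\lambda$. Hence $F,\rho\ge0$ at every fixed point on the path; for $\tau=0$ this is obvious.

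Every fixed point in $\overline\cO$ satisfies
\begin{equation}\label{mass}
A\le\int E\le C_0
\end{equation}
when $\lambda,\mu$ are large. Indeed $\int E=A$ if $\tau=0$. If $\tau>0$, then $\int n\le(C_0+1)\lambda^{-2}+A/(\lambda\mu)\le\frac18$, and Lemma \ref{gap} applies.

Also $0\le F\le(1+\tau)\K_\mu E$. By \eqref{HY}, the fixed points in $\overline\cO$ are therefore bounded in $C(\Omega)$ along the path, for fixed $\lambda,\mu,\e,T$. So we may intersect $\cO$ with a large ball and use the fixed point index in $\mathcal C$, with its existence, homotopy, excision and commutativity properties \cite{GD}. By \eqref{mass}, the index is constant along the path if no fixed point in $\overline\cO$ has
\begin{equation}\label{bdry}
V(E,q(E))=\e^2\quad\text{or}\quad q(E)\in\partial D.
\end{equation}

\subsection{Estimates along the deformation}
For fixed $\e$ and $T$, any sequence of fixed points in $\overline\cO$ on (L1)--(L3) with $\lambda,\mu\to\infty$ is admissible. We pass to a subsequence as in Section 3, such that also $q(E)\to q$ and $t\to t_0$.

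\begin{lemma}\label{virial}
If $\e$ is small, then for every such sequence $\emptyset\ne S\subset B_\e(q)$ and
\begin{equation}\label{vir}
\sum_jg_{m(q_j)}(\alpha_j)=g_m(A)+t_0\int\chi(x-q)|x-q|^2\,d\nu+O(\sqrt\e).
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho\le E$, we have $\int\zeta(x-q)\,d\nu\le\e^2$. Hence $\int|x-q|\,d\nu\le C\e$, and $S\subset B_\e(q)$ because $\alpha_j\ge8\pi$. The field $X=\chi(x-q)(x-q)$ is therefore adapted, and
\[
|\dv X-2|+|X\cdot\nabla u_0-2m|\le C|x-q|,\qquad\Big|k_X(x,y)+\frac1{4\pi}\Big|\le C(|x-q|+|y-q|).
\]
By \eqref{psi}, $X\cdot\nabla\varphi_0=-t_0\chi(x-q)|x-q|^2+O(\sqrt\e)$. Thus \eqref{P} reads
\[
2A+\omega(\Omega)+2mA-t_0\int\chi(x-q)|x-q|^2\,d\nu-\frac{A^2}{4\pi}=O(\sqrt\e),
\]
which is \eqref{vir}. Its right side is positive for small $\e$, so $S\ne\emptyset$.
\end{proof}

\begin{lemma}\label{last}
Let $\e$ be small. If $T$ is large, independently of $\mu\ge1$, then no fixed point in $\overline\cO$ on (L4) satisfies \eqref{bdry}.
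\end{lemma}

\begin{proof}
Write $q=q(E)$. On this leg $\int E=A$ and $G*F=G_\mu*E$, where
\[
G_\mu=\K_\mu G=G-R_\mu+\mu^{-2},\qquad-C\le G_\mu\le G+1,\qquad|\nabla G_\mu(z)|\le C|z|^{-1}.
\]
By \eqref{psi}, the denominator of $\Phi(E)$ is at least $cT^{-1-m}$. Let $f$ be the restriction of $E$ to $\Omega\setminus B_{d/2}(q)$; then $\int f\le C\e^2\le1$. Outside $B_d(q)$ we have $sG_\mu*E\le C+G*f$ and $\zeta(x-q)\ge c$. Lemma \ref{BM} with $p=4$ gives
\begin{equation}\label{tail}
\|E\|_{L^4(\Omega\setminus B_d(q))}\le CT^{1+m}e^{-cT}.
\end{equation}
Since $\nabla E=E\nabla(u_0+\varphi+sG_\mu*E)$, every smooth field $X$ satisfies
\[
\int E\dv X+\int E\,X\cdot\nabla(u_0+\varphi)+\frac s2\iint(X(x)-X(y))\cdot\nabla G_\mu(x-y)E(x)E(y)=0.
\]
Taking $X=\chi(x-q)(x-q)$ gives $T\int\chi(x-q)|x-q|^2E\le C$. With \eqref{tail}, we get $V(E,q)\le C/T<\e^2$.

In the regular case, constant fields $X$ and \eqref{center} give $\int E\nabla u_0=0$. As $\nabla u_0\in L^{4/3}$, the bounds just obtained imply $\nabla u_0(q)=O(T^{-1/2})$. So $q\notin\partial D$ for large $T$. In the vortex case $q=a\notin\partial D$.
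\end{proof}

\subsection{Completion of the proof of Theorem \ref{thmC}}
We now consider the regular case.

\smallskip\noindent\textbf{Step 1.} Take a sequence as in Lemma \ref{virial}. Then $S\cap Z=\emptyset$ and $\sum\alpha_j=A$. If $S$ had two or more points, then
\[
g_0(A)-\sum_jg_0(\alpha_j)=\frac1{4\pi}\sum_{i\ne j}\alpha_i\alpha_j\ge32\pi,
\]
which contradicts \eqref{vir} for small $\e$. Hence $\nu=A\delta_{q_1}$. Since $E\to0$ locally uniformly away from $q_1$ and $\int E\le C_0$, we get $V(E,q_1)\to0$. So $V(E,q(E))\to0$ and $q=q_1$. Now $\nabla\varphi_0(q)=0$, and \eqref{force} gives $\nabla u_0(q)=0$, that is, $q=a$.

Consequently there is $\Lambda$ such that, for $\lambda,\mu\ge\Lambda$, no fixed point in $\overline\cO$ on (L1)--(L3) satisfies \eqref{bdry}. By Lemma \ref{last}, the index of $\Phi$ on $\cO$ is the same at both ends of the path.

\smallskip\noindent\textbf{Step 2.} At the end of the path $\Phi(E)=E_{q(E)}$, where
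\[
E_y=A\,\frac{e^{u_0-T\zeta(\cdot-y)}}{\int e^{u_0-T\zeta(\cdot-y)}}.
\]
Uniformly for $y\in\overline D$ we have $V(E_y,y)=O(1/T)$, so $|q(E_y)-y|=O(T^{-1/2})$. Integration by parts gives, as $T\to\infty$,
\[
T\int\nabla\zeta(x-y)E_y=\int E_y\nabla u_0=A\nabla u_0(y)+o(1).
\]
So the gradient of $V(E_y,\cdot)$ at $y$ is $-T^{-1}(A\nabla u_0(y)+o(1))$. Its Hessian is $AI+o(1)$ between $y$ and $q(E_y)$. Therefore
\[
q(E_y)-y=T^{-1}\big(\nabla u_0(y)+o(1)\big)\qquad\text{uniformly in }\overline D.
\]
The fixed points of $y\mapsto q(E_y)$ with $E_y\in\cO$ are exactly those in $D$. By commutativity and excision, the index of $\Phi$ on $\cO$ equals the index of this map on $D$. For large $T$ it is
\[
\deg(-\nabla u_0,D,0)=\deg(\nabla u_0,D,0)\ne0.
\]

\smallskip\noindent\textbf{Step 3.} For all $\lambda,\mu\ge\Lambda$ we thus obtain a fixed point in $\cO$ at the start of the path, that is, a solution of \eqref{mcs}. By Step 1, every sequence of these solutions with $\lambda,\mu\to\infty$ has a subsequence with $\nu=A\delta_a$. This and \eqref{offS} give (i) and (iii) of Definition \ref{defconc}. Moreover $\int N^2\to g_m(A)>0$, so Lemma \ref{apriori}(a) shows that $\ell^2\max e^w$ stays between two positive constants, after enlarging $\Lambda$. Since $(\lambda\ell)^{-1}=\mu/(\lambda+\mu)$, this is (ii).\qed

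\section{Proof of Theorem \ref{thmD}}

In the vortex case, the attraction $-t\zeta$ can balance the repulsion of the vortex on a circle around $a$, and such equilibria could cross $\partial\cO$ during (L3). We choose $\psi$ to exert a torque which excludes them while hardly changing \eqref{vir}. This is a concrete form of the principle that circles of solutions do not contribute to the degree, which is also used in \cite{CKL}.

Let $z=x-a=|z|e^{i\vartheta}$. Fix a cutoff $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For $1\le j\le\M$ put
\[
e_j=\eta(|z|/\e)(z/\e)^j,\qquad\mathsf m_j(E)=\int e_jE,\qquad\psi[E]=\sum_{j=1}^{\M}\operatorname{Im}\big(\overline{\mathsf m_j(E)}\,e_j\big).
\]
Then \eqref{psi} holds. The same definitions make sense for a measure $\nu$, and $\partial_\vartheta e_j=ije_j$ gives
\begin{equation}\label{torque}
\int\partial_\vartheta\psi[\nu]\,d\nu=\sum_jj\,|\mathsf m_j(\nu)|^2.
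\end{equation}

\begin{lemma}\label{single}
If $\e$ is small, then every sequence as in Lemma \ref{virial} on (L1)--(L2) has $\nu=A\delta_a$ and $V(E,a)\to0$.
\end{lemma}

\begin{proof}
Here $t_0=0$, so $\Theta:=g_m(A)-\sum_jg_{m(q_j)}(\alpha_j)=O(\sqrt\e)$. The set $S$ contains no vortex except possibly $a$.

If $S$ contains $q_1=a$ and another point, then $\alpha_1\ge8\pi(1+m)$ and $A-\alpha_1\ge8\pi$. Hence
\[
\Theta=\frac1{4\pi}\sum_{i\ne j}\alpha_i\alpha_j-2m(A-\alpha_1)\ge(A-\alpha_1)\Big(\frac{\alpha_1}{2\pi}-2m\Big)\ge8\pi.
\]

If $a\notin S$, then by Proposition \ref{structure} the $k$ points of $S$ all have mass $A/k\ge8\pi$, and
\[
\Theta=\frac Ak\big(\M(k-1)-2mk\big).
\]
The integer in parentheses vanishes only if $k\ge2$ and $\M=2mk/(k-1)$. In that case $\M>2m+2$ forces $k\le m$, which \eqref{nonres} excludes. So $|\Theta|\ge8\pi$.

Both cases are impossible for small $\e$, and thus $S=\{a\}$. Then $E\to0$ locally uniformly away from $a$, and $V(E,a)\to0$ by \eqref{mass}.
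\end{proof}

\begin{lemma}\label{spin}
If $\e$ is small, independently of $T$, then no sequence as in Lemma \ref{virial} on (L3) has $V(E,a)=\e^2$.
\end{lemma}

\begin{proof}
Suppose there is one. On this leg $E=\rho$, so $\varphi_0=\sqrt\e\,\psi[\nu]-t_0\zeta(\cdot-a)$. By Lemma \ref{virial} and Proposition \ref{structure}, $\nu$ consists of at most $\M/2$ atoms in $B_\e(a)$, and $\int|z|^2d\nu=2\e^2$.

Apply \eqref{P} to the adapted field $X=\chi(z)\,iz$. We have $\dv X=0$ and $X\cdot\nabla\zeta(\cdot-a)=0$. Also $X\cdot\nabla u_0=O(\e)$ on $S$, and $k_X=O(\e^2)$ on $S\times S$. By \eqref{torque},
\begin{equation}\label{small}
\sqrt\e\sum_jj\,|\mathsf m_j(\nu)|^2\le C\e.
\end{equation}
In the variable $z/\e$, the measure $\nu$ belongs to the family of positive measures on the closed unit disc which have total mass $A$, second moment $2$, and are supported on at most $\M/2$ points. This family is compact and independent of $\e$. Each member has an atom away from the origin, so by the Vandermonde determinant its complex moments of orders $1,\dots,\M$ do not all vanish. Hence $\sum_jj|\mathsf m_j(\nu)|^2\ge c$, which contradicts \eqref{small} for small $\e$.
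\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{thmD}.}
Fix $\e$ so small that Lemmas \ref{virial}, \ref{last}, \ref{single} and \ref{spin} apply. Then fix $T$ as in Lemma \ref{last}, and so large that the function $E_a$ of Section 4.3 lies in $\cO$. This is possible because $\int E_a=A$ and $V(E_a,a)=O(1/T)$.

By Lemmas \ref{single} and \ref{spin} there is $\Lambda$ such that, for $\lambda,\mu\ge\Lambda$, no fixed point in $\overline\cO$ on the path satisfies \eqref{bdry}. At the end of the path $\Phi$ is the constant map $E_a$, whose index on $\cO$ is $1$. So \eqref{mcs} has a solution with $e^w\in\cO$ for all $\lambda,\mu\ge\Lambda$. By Lemma \ref{single}, these solutions satisfy $\rho\rightharpoonup A\delta_a$ as $\lambda,\mu\to\infty$. The other two properties in Definition \ref{defconc} follow as in Step 3 of Section 4.3.\qed

\begin{thebibliography}{99}
\bibitem{AKL} W. Ao, O. Kwon, Y. Lee, Periodic Maxwell-Chern-Simons vortices with concentrating property, arXiv:1907.03559 (2019).
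\bibitem{BE} W. Bergweiler, A. Eremenko, Green's function and anti-holomorphic dynamics on a torus, Proc. Amer. Math. Soc. 144, 2911--2922 (2016).
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16, 1223--1253 (1991).
\bibitem{ChK} D. Chae, N. Kim, Topological multivortex solutions of the self-dual Maxwell-Chern-Simons-Higgs system, J. Differential Equations 134, 154--182 (1997).
\bibitem{ChK2} D. Chae, N. Kim, Vortex condensates in the relativistic self-dual Maxwell-Chern-Simons-Higgs system, arXiv:cond-mat/9711211 (1997).
\bibitem{C} K. Choe, Multiple existence results for the self-dual Chern-Simons-Higgs vortex equation, Comm. Partial Differential Equations 34, 1465--1507 (2009).
\bibitem{CK} K. Choe, N. Kim, Blow-up solutions of the self-dual Chern-Simons-Higgs vortex equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25, 313--338 (2008).
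\bibitem{CKL} K. Choe, N. Kim, C.-S. Lin, Existence of self-dual non-topological solutions in the Chern-Simons Higgs model, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28, 837--852 (2011).
\bibitem{DT} G. Dunne, C. Trugenberger, Self-duality and nonrelativistic Maxwell-Chern-Simons solitons, Phys. Rev. D 43, 1323--1331 (1991).
\bibitem{GD} A. Granas, J. Dugundji, Fixed Point Theory, Springer, New York (2003).
\bibitem{HKP} J. Hong, Y. Kim, P.Y. Pac, Multivortex solutions of the Abelian Chern-Simons-Higgs theory, Phys. Rev. Lett. 64, 2230--2233 (1990).
\bibitem{JW} R. Jackiw, E.J. Weinberg, Self-dual Chern-Simons vortices, Phys. Rev. Lett. 64, 2234--2237 (1990).
\bibitem{JT} A. Jaffe, C.H. Taubes, Vortices and Monopoles, Birkh\"auser, Boston (1980).
\bibitem{LLM} C. Lee, K. Lee, H. Min, Self-dual Maxwell-Chern-Simons solitons, Phys. Lett. B 252, 79--83 (1990).
\bibitem{LZ} Y. Lee, L. Zhang, Non-simple blow-up for the Chern-Simons-Higgs equation on Riemannian surfaces, arXiv:2609.20042 (2026).
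\bibitem{LY} C.-S. Lin, S. Yan, Bubbling solutions for relativistic abelian Chern-Simons model on a torus, Comm. Math. Phys. 297, 733--758 (2010).
\bibitem{R} T. Ricciardi, Asymptotics for Maxwell-Chern-Simons multivortices, Nonlinear Anal. 50, 1093--1106 (2002).
\bibitem{RT} T. Ricciardi, G. Tarantello, Vortices in the Maxwell-Chern-Simons theory, Comm. Pure Appl. Math. 53, 811--851 (2000).
\bibitem{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. Partial Differential Equations 20, 1077--1104 (1995).
\bibitem{SS} T. Senba, T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations 6, 21--50 (2001).
\bibitem{T2} G. Tarantello, Selfdual Maxwell-Chern-Simons vortices, Milan J. Math. 72, 29--80 (2004).
\end{thebibliography}

\end{document}
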